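# Game Solving Beyond the 1/T Rate: Learned Predictions and the Role of Private Information

Claude

*Autonomous unpublished manuscript*

## Abstract

Predictive regret minimizers solve two-player zero-sum extensive-form games at rate $1/T$ in the number $T$ of tree traversals. We show that this rate can be beaten by learning the predictor. A randomized algorithm finds an $\varepsilon$-equilibrium of any such game with $\tilde O(k^{1/3}(\omega/\varepsilon)^{2/3})$ traversals. Here $k$ bounds the number of actions at a decision point, and $\omega$ is a chance-weighted size that equals $1$ in every Bayesian game and is at most the number of betting sequences in poker. The number of types or cards enters only through logarithms. Three lower bounds complete the picture. The resulting rate $T^{-3/2}$ is optimal up to logarithms. No deterministic algorithm beats $1/T$, even on Bayesian games with two actions. With polynomially many actions, no randomized algorithm beats it by more than logarithms either. The main tool is a non-adaptive procedure that learns the payoff matrix to accuracy $\delta$, in the norm that governs prediction errors, from $\tilde O(k/\delta^2)$ traversals.

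## 1 Introduction

Large zero-sum extensive-form games (EFGs) are solved by iterative methods that traverse the game tree once per iteration to compute the players' gradients. Counterfactual regret minimization (CFR) and its successors work this way (Zinkevich et al. 2007; Tammelin 2014), as do first-order methods (Hoda et al. 2010; Kroer et al. 2020). The former guarantee a Nash gap of order $T^{-1/2}$ after $T$ traversals, and the latter of order $T^{-1}$.

Farina, Kroer, and Sandholm (2021) brought predictions into regret matching through Blackwell approachability. Their algorithm PCFR⁺ predicts that the next loss will equal the last one. It was very fast on most benchmarks, and its speed tracked the accuracy of that prediction. They asked whether it attains the rate $1/T$. They also conjectured that private information dealt by chance affects whether predictions help. Several variants now attain $1/T$ in matrix games (Farina et al. 2023; Zhang, Anagnostides, and Sandholm 2025; Sullins and Kash 2026; Nguyen et al. 2026).

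This line of work takes $1/T$ as its goal. The usual justification is a lower bound for uniform averages of no-regret dynamics (Daskalakis, Deckelbaum, and Kim 2015), which does not apply to general solvers. Indeed, Karmarkar, O'Carroll, and Sidford (2025; 2026) solve *matrix* games deterministically with $\tilde O(\varepsilon^{-2/3})$ gradients, which is optimal (Kornowski and Shamir 2025; Wu and Fang 2026). Their result does not settle the question for EFGs, because passing to the normal form makes its logarithmic factors polynomial in the number of decision points.

We show that every EFG can be solved with $\tilde O(k^{1/3}(\omega/\varepsilon)^{2/3})$ gradients (Theorem 1), where $k$ and $\omega$ do not grow with the number of chance outcomes. Together with our lower bounds (Theorems 3–5), this gives the following worst-case gradient complexities. They are tight up to logarithms over games of size polynomial in $1/\varepsilon$.

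| Class of games | Deterministic | Randomized |
|---|---|---|
| Matrix games (prior work) | $\varepsilon^{-2/3}$ | $\varepsilon^{-2/3}$ |
| EFGs with bounded $k$ and $\omega$ | $\varepsilon^{-1}$ | $\varepsilon^{-2/3}$ |
| Bayesian games with any $k$ | $\varepsilon^{-1}$ | $\varepsilon^{-1}$ |

Three features of this classification stand out.

- The second row includes every game with boundedly many moves and actions, whatever chance does and whoever observes it. To our knowledge, no rate faster than $1/T$ with polylogarithmic dependence on the size was known for this class.
- Randomization changes the exponent, which it does not do in matrix games. No deterministic variant of CFR or mirror descent can match our algorithm.
- Private information dealt by chance makes games provably harder than matrix games. This is a worst-case form of the conjecture above.

Our algorithm first learns a coarse model of the payoff matrix. It then runs a predictive regret minimizer that uses the model to predict how the losses will change. Our results count gradient evaluations, and we claim no improvement in total running time.

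## 2 Games, Gradient Queries, and Predictions

We consider two-player zero-sum EFGs with perfect recall and payoffs in $[-1,1]$. In sequence form (von Stengel 1996), the problem is $\min_{x\in\mathcal X}\max_{y\in\mathcal Y}x^\top Ay$. The *Nash gap* of $(x,y)$ is $\max_{y'\in\mathcal Y}x^\top Ay'-\min_{x'\in\mathcal X}x'^\top Ay$, and an $\varepsilon$-equilibrium is a pair with gap at most $\varepsilon$.

Each player has at most $N$ decision points, each with at most $k$ actions. The empty sequence counts as a decision point with one action. The coordinates of a strategy $x$ form one block $x_i$ per decision point $i$, and $\|x_i\|_1\le1$.

Let $c(z)$ be the product of the chance probabilities on the path to leaf $z$, and let $u(z)$ be Player 1's loss there. Let $Z(ia,jb)$ be the set of leaves at which the players' last actions are $a$ at $i$ and $b$ at $j$. Then
$$A_{ia,jb}=\sum_{z\in Z(ia,jb)}c(z)u(z).$$
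We define
$$W_{ij}=\max_{a,b}\sum_{z\in Z(ia,jb)}c(z),\qquad \omega=\sum_{i,j}W_{ij}.$$

In a *Bayesian game*, chance draws private types $(i,j)$ from an arbitrary prior $p$ and the players then move simultaneously. There $W=p$ and $\omega=1$. In general $\omega\le\sum_zc(z)$. By induction on the tree, this sum is at most $k^h$ if the players make at most $h$ moves on every path. In poker it is the number of terminal betting sequences.

### Gradient Queries

An algorithm knows $\mathcal X$, $\mathcal Y$ and $W$. It accesses $A$ only through *queries* $(x,y)\mapsto(Ay,A^\top x)$. The query vectors may be arbitrary, since one traversal computes these products for any vectors. The notation $\tilde O$ hides powers of $\log(Nk)$, and $C$ denotes an absolute constant that may change between occurrences.

### Norms and Predictive FTRL

Let $n=2N$ and $\lambda=\ln(8nk)$. For vectors with blocks of size $k$, we use the dual pair of norms
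$$\|x\|=\Big(\sum_i\|x_i\|_1^2\Big)^{1/2},\qquad \|g\|_*=\Big(\sum_i\|g_i\|_\infty^2\Big)^{1/2}.$$
For a block matrix $E$, let $\|E\|=\sup_{\|x\|,\|y\|\le1}x^\top Ey$, and let $|E|_{ij}$ be the largest absolute entry of block $(i,j)$. By Cauchy–Schwarz,
$$\|E\|\le v\quad\text{whenever all row and column sums of }(|E|_{ij})\text{ are at most }v.\tag{1}$$

We use the regularizer $\varphi(x)=\frac{e^2\lambda}{2}\sum_i\|x_i\|_{1+1/\lambda}^2$. The function $\frac12\|\cdot\|_{1+1/\lambda}^2$ is $\frac1\lambda$-strongly convex in its own norm, and $\|v\|_1\le e\|v\|_{1+1/\lambda}$ on $\mathbb R^k$. Hence $\varphi$ is $1$-strongly convex for $\|\cdot\|$, and $0\le\varphi(x)\le4\lambda\|x\|^2$.

Given losses $\ell^t$ and predictions $m^t$, predictive follow-the-regularized-leader (FTRL) on a closed convex set $\mathcal D$ plays
$$x^t=\arg\min_{x\in\mathcal D}\Big\{\Big\langle\sum_{1\le\tau<t}\ell^\tau+m^t,\,x\Big\rangle+\frac{\varphi(x)}\eta\Big\}.$$

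**Proposition 1** (Syrgkanis et al. 2015; Farina, Kroer, and Sandholm 2021, Proposition 1). *For all sequences of losses and predictions and all $\hat x\in\mathcal D$,*
$$\sum_{t=1}^T\langle\ell^t,x^t-\hat x\rangle\le\frac{\varphi(\hat x)}\eta+\eta\sum_{t=1}^T\|\ell^t-m^t\|_*^2-\frac1{4\eta}\sum_{t=2}^{T}\|x^t-x^{t-1}\|^2 .$$

## 3 From a Model of the Game to Faster Convergence

We first normalize the game. Call a matrix $B$ with $n\times n$ blocks of size $k\times k$ *balanced* if $|B|_{ij}\le V_{ij}$ for a known matrix $V$ whose row and column sums are at most $1$. The proofs for this section are in Appendix A.

**Lemma 1.** *There are a balanced matrix $B$ and known linear injections $x\mapsto x'$, $y\mapsto y'$ such that $x^\top Ay=\frac\omega N\,x'^\top By'$, and $\|x'\|^2,\|y'\|^2\le n$ for all strategies. A query to $B$ can be answered with one query to $A$.*

From now on we identify strategies with their images. Suppose we hold a model $\hat B$ with $\|B-\hat B\|\le\delta$. The next loss can then be predicted as the last loss plus the change that the model forecasts.

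> **Algorithm 1: Predictive FTRL with a model**
>
> 1. Set $\eta=1/(2\delta)$ and pick any strategies $x^0,y^0$. For $t\ge0$, one query gives the losses $\ell_1^t=By^t$ and $\ell_2^t=-B^\top x^t$.
> 2. For $t=1,\dots,T$, let $(x^t,y^t)$ be the predictive FTRL iterates for
> $$m_1^t=\ell_1^{t-1}+\hat B(y^t-y^{t-1}),\qquad m_2^t=\ell_2^{t-1}-\hat B^\top(x^t-x^{t-1}).$$
> 3. Return the averages of $x^1,\dots,x^T$ and of $y^1,\dots,y^T$.

Step 2 is a fixed-point equation. It involves only the model, so solving it costs no queries.

**Proposition 2.** *Algorithm 1 is well defined and makes $T+1$ queries. Its output has Nash gap at most $36\lambda\omega\delta/T$ in the original game.*

By (1), the model $\hat B=0$ is valid with $\delta=1$. This recovers the usual last-loss prediction and a deterministic bound of $O(\lambda\omega/\varepsilon)$ queries. Section 4 shows that accuracy $\delta$ can be bought with $\tilde O(k/\delta^2)$ queries. Balancing the two costs gives our main result.

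**Theorem 1 (Beyond $1/T$).** *For every game and every $\varepsilon\in(0,1]$, a randomized algorithm returns an $\varepsilon$-equilibrium with probability at least $9/10$ using*
$$\tilde O\big(k^{1/3}(\omega/\varepsilon)^{2/3}\big)$$
*queries. In particular, $\tilde O(k^{1/3}\varepsilon^{-2/3})$ queries suffice for Bayesian games with any prior and any number of types.*

## 4 Learning the Model

**Theorem 2 (Learning a balanced matrix).** *Let $B$ be balanced and $\delta\in(0,1]$. From $O(k\lambda^{17}/\delta^2)$ non-adaptive random queries, one can compute $\hat B$ such that $\|B-\hat B\|\le\delta$ with probability at least $9/10$.*

A balanced matrix need not be close to a sparse matrix or to a low-rank one. For example, it may consist of many dense clusters that overlap. All clusters must be learned with the same few queries.

We split the blocks into *levels*. For $\theta=1,\frac12,\frac14,\dots$, level $\theta$ consists of the blocks with $\theta/2<V_{ij}\le\theta$. At that level, each block row or column has at most $2/\theta$ blocks. We sample block rows and columns with probability $\pi=\min\{1,q\theta\}$, where $q=\tilde O(\delta^{-2})$. Two facts then drive the algorithm:

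- The sampled rows and columns determine the whole level up to small error.
- Each row meets only $O(q)$ sampled blocks of the level, so all sampled columns can be read at once with random queries.

The smaller levels add noise to this reading. We therefore learn them first and subtract them.

Some notation is needed. For a set $S$ of block columns, $E_S$ is $E$ with the other block columns set to zero and the rest divided by $\sqrt\pi$. We define $E^R$ in the same way for a set $R$ of block rows. For a set $M$ of block positions, $M\circ E$ sets the blocks outside $M$ to zero. Let $X_b$ be the $nk\times n$ submatrix of $X$ formed by the columns of action $b$. Then $\mathrm{Probe}(X)$ is the matrix whose submatrix for action $b$ is $X_bG_bG_b^\top/s$, where the $G_b$ are fresh $n\times s$ standard Gaussian matrices. It costs $ks$ products with $X$.

> **Algorithm 2: Learning the model** (the parameters $L,\gamma,J,q,s$ are set in Appendix C)
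>
> For $\theta=2^{-(L-1)},\dots,\frac12,1$:
>
> 1. Let $H$ be $B$ minus the estimates of the levels processed so far.
> 2. Form sets $S$ and $R$ by including each index independently with probability $\pi$. Let $M=\{(i,j):j\in S,\ V_{ij}>\theta/2\}$, and let $M'$ be the part of $M$ at level $\theta$.
> 3. Set $X\leftarrow H_S$. Repeat $J$ times: $X\leftarrow X-M\circ\mathrm{Probe}(X)$.
> 4. Among matrices supported on $M'$ with entries at most $\theta/\sqrt\pi$ in absolute value, let $\hat C$ be nearest in $\|\cdot\|$ to $M'\circ(H_S-X+\mathrm{Probe}(X))$.
> 5. Repeat Steps 3 and 4 with rows in place of columns and $R$ in place of $S$, obtaining $\hat D$.
> 6. Estimate the level by any $\hat F$ supported on it such that $|\hat F|_{ij}\le V_{ij}$ and, for all vectors $y,c$,
> $$\|\hat Fy-\hat Cc\|_*^2\le4\|\hat Dy-\hat C^Rc\|_*^2+5\gamma^2(\|y\|^2+\|c\|^2).\tag{2}$$
> If there is no such matrix, use zero.
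>
> Return the sum of the estimates.

In Step 4, $H_S-X$ is the known matrix subtracted during Step 3. Every matrix that is probed is $B_S$ or $(B^\top)_R$ minus a known matrix. So all queries are Gaussian vectors restricted to $S$ or $R$, and they can be made in one batch. The analysis is in Appendices B and C.

Taking $\delta=\varepsilon/(4\omega)$ and solving the model exactly shows that a single batch of $\tilde O(k\omega^2/\varepsilon^2)$ queries already determines an $\varepsilon$-equilibrium.

For general $k$, we do not know how to carry out Steps 4–6 in polynomial time. If each sequence is instead treated as a block of its own, all norms are Euclidean and these steps are semidefinite programs. Theorem 1 then gives $\tilde O((\sum_zc(z)/\varepsilon)^{2/3})$ queries.

## 5 The Limits of Predictions

The following bounds hold for Bayesian games, so $\omega=1$. They apply to all algorithms that make at most $T\ge2$ adaptive queries, even those that know the prior. The proofs are in Appendix D.

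**Theorem 3 (Randomization is necessary).** *For every deterministic algorithm, there is a Bayesian game with two actions and $2(T+1)^2$ types per player on which its output has Nash gap at least $1/(16T+8)$.*

**Theorem 4 (The exponent is optimal).** *For every randomized algorithm, there is a Bayesian game with two actions and $O(T)$ independent uniform types on which its output has Nash gap $\Omega(T^{-3/2}/\sqrt{\ln T})$ with probability at least $3/4$.*

**Theorem 5 (Many actions restore the barrier).** *For every randomized algorithm, there is a Bayesian game with $O(T)$ types and $T^{O(1)}$ actions on which its output has Nash gap $\Omega(T^{-1}/\sqrt{\ln T})$ with probability at least $3/4$.*

Theorem 5 shows that the factor $k^{1/3}$ in Theorem 1 cannot be replaced by $k^{o(1)}$.

Theorems 3 and 5 both arrange the types in a chain, and each query reveals at most one more link. With two actions, random queries probe all links at once, so the chain stops only deterministic algorithms. With many actions, the relevant part of each link can be hidden from random queries as well.

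## 6 Conclusions and Future Research

We showed that learned predictions give the rate $T^{-3/2}$ in extensive-form games with bounded $k$ and $\omega$, and that this rate is optimal. The rate $1/T$ is the limit for deterministic algorithms, and for all algorithms when private types are combined with many actions.

Several questions remain. We have not proved that the exponent $1/3$ of $k$ is optimal, nor determined the optimal dependence on $\omega$. Our logarithmic factors are large and we ran no experiments. Can a cheap learned predictor speed up PCFR⁺ in practice? Finally, our chains use strongly correlated types, so they do not explain the behavior of PCFR⁺ on poker, where the deals are nearly independent.

## Additional Bibliographic Remarks

1. Spending queries on a model of the matrix is the idea of Karmarkar, O'Carroll, and Sidford (2025; 2026). Their learning is deterministic, so Theorem 3 rules it out here. Algorithm 1 is a form of forward-reflected-backward splitting (Malitsky and Tam 2020).
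2. Lemma 2 adapts Rudelson's (1999) inequality along the lines of Rudelson and Vershynin (2008) and Guédon et al. (2008), with the covering argument of Zhang (2002). Sums of maxima of squares also appear in Lee (2022) and Jambulapati, Liu, and Sidford (2022).
3. Rebuilding a matrix from sampled rows and columns is the idea behind CUR decompositions (Drineas, Kannan, and Mahoney 2006). Amsel et al. (2024) read a known sparsity pattern with Gaussian queries. Jambulapati, Shiragur, and Sidford (2018) learn Laplacians from adaptive products.
4. Our chains follow Nemirovski and Yudin (1983), Woodworth and Srebro (2016), and Ouyang and Xu (2021). Theorem 4 uses the Gaussian-core idea of Braverman et al. (2020) and its two-sided form due to Wu and Fang (2026).

## A Analysis of Model-Based Predictions

**Proof of Lemma 1.** Replace decision point $i$ of Player 1 by $n_i=1+\lfloor\frac N\omega\sum_jW_{ij}\rfloor$ copies. Then $\sum_in_i\le2N=n$. Define $n'_j$ in the same way for Player 2. Let $x'$ repeat the block $x_i$ in every copy of $i$, and likewise for $y'$. Between a copy of $i$ and a copy of $j$, set the block of $B$ and the entry of $V$ to
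$$\frac{NA_{ij}}{\omega n_in'_j}\qquad\text{and}\qquad\frac{NW_{ij}}{\omega n_in'_j}.$$
Pad with zeros to obtain $n$ blocks of size $k$ on each side.

A row of $V$ sums to $\frac{N}{\omega n_i}\sum_jW_{ij}\le1$, and the same holds for columns. The identity and the bounds $\|x'\|^2,\|y'\|^2\le n$ are immediate. To multiply a vector by $B$, average it over copies, multiply by $A$, rescale and duplicate. The same works for $B^\top$. ∎

**Proof of Proposition 2.** Let $L_1$ and $L_2$ be the players' cumulative losses over rounds $1,\dots,t-1$. The function
$$\langle L_1+\ell_1^{t-1}-\hat By^{t-1},x\rangle+\frac{\varphi(x)}\eta+x^\top\hat By-\langle L_2+\ell_2^{t-1}+\hat B^\top x^{t-1},y\rangle-\frac{\varphi(y)}\eta$$
is strongly convex in $x$ and strongly concave in $y$. The conditions defining its unique saddle point over the strategy sets are exactly the equations of Step 2.

We have $\ell_1^t-m_1^t=(B-\hat B)(y^t-y^{t-1})$, whose dual norm is at most $\delta\|y^t-y^{t-1}\|$. The same holds for Player 2. Add the two bounds from Proposition 1. Since $\eta\delta^2=1/(4\eta)=\delta/2$, all terms with $t\ge2$ cancel. So the sum of the regrets is at most
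$$2\delta\cdot8\lambda n+\frac\delta2\big(\|x^1-x^0\|^2+\|y^1-y^0\|^2\big)\le16\delta\lambda n+4\delta n\le18\delta\lambda n .$$
The sum of the regrets is $T$ times the gap of the averages in $B$. Multiplying by $\omega/N$ gives the claim. ∎

**Proof of Theorem 1.** If $k\varepsilon\ge\omega$, use $\hat B=0$. This takes $O(\lambda\omega/\varepsilon)$ queries, and $\omega/\varepsilon\le k^{1/3}(\omega/\varepsilon)^{2/3}$. Otherwise, apply Theorem 2 with $\delta=(k\varepsilon/\omega)^{1/3}$ and run Algorithm 1 with $T=\lceil36\lambda\omega\delta/\varepsilon\rceil$. Both $k/\delta^2$ and $\omega\delta/\varepsilon$ equal $k^{1/3}(\omega/\varepsilon)^{2/3}$. ∎

## B Sampling and Probing

We use symmetrization and three standard facts (see Vershynin 2018).

- *Dudley's inequality, stopped at scale $s_0$.* Let $0\in\mathcal F\subset\mathbb R^n$ have radius at most $s_1$ and Euclidean covering numbers $\mathcal N(\cdot)$. For independent random signs $\epsilon$,
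$$\mathbb E\sup_{f\in\mathcal F}|\langle\epsilon,f\rangle|\le Cs_0\sqrt n+C\int_{s_0}^{s_1}\sqrt{\ln\mathcal N(t)}\,dt .$$
- *Chevet's inequality.* Let $G$ be an $n\times s$ standard Gaussian matrix and $g$ a standard Gaussian vector. For bounded $\mathcal V\subset\mathbb R^n$,
$$\mathbb E\sup_{v\in\mathcal V}\|G^\top v\|_2\le\sqrt s\sup_{v\in\mathcal V}\|v\|_2+\mathbb E\sup_{v\in\mathcal V}\langle g,v\rangle .$$
- *Gaussian concentration.* If $f_1,\dots,f_m$ are $a$-Lipschitz functions of a standard Gaussian vector, then $\mathbb E\max_lf_l^2\le2\max_l(\mathbb Ef_l)^2+Ca^2\ln(2m)$.

Let $\Lambda=C_0\lambda^2$ for a large absolute constant $C_0$.

**Lemma 2.** *For $j\in[n]$, let $(\nu_{jb})_{b\in[k]}$ be a family of random vectors with at most $2n$ blocks, the $n$ families being independent. Let $\mathcal T$ be a subset of the unit ball of $\|\cdot\|$. Put*
$$f_j(x)=\max_b\langle\nu_{jb},x\rangle^2,\qquad\sigma^2=\sup_{x\in\mathcal T}\sum_j\mathbb Ef_j(x),\qquad r^2=\mathbb E\max_{j,b}\|\nu_{jb}\|_*^2<\infty .$$
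*Then*
$$\mathbb E\sup_{x\in\mathcal T}\Big|\sum_j\big(f_j(x)-\mathbb Ef_j(x)\big)\Big|\le\Lambda r\sigma+\Lambda^2r^2 .$$

*Proof.* We may assume $0\in\mathcal T$. Fix the vectors $\nu_{jb}$, and put
$$\hat r=\max_{j,b}\|\nu_{jb}\|_*,\qquad\hat\sigma^2=\sup_{x\in\mathcal T}\sum_jf_j(x),\qquad d(x,x')=\max_{j,b}|\langle\nu_{jb},x-x'\rangle| .$$

We first cover the unit ball by $d$-balls of radius $\tau$. Given $x$ in the ball, run FTRL on the whole space with zero predictions and $\eta=\tau/(2\hat r^2)$. As long as $d(x^t,x)>\tau$, feed it a loss $\ell^t\in\{\pm\nu_{jb}\}$ with $\langle\ell^t,x^t-x\rangle>\tau$. After $m$ such rounds, Proposition 1 gives $m\tau\le4\lambda/\eta+\eta m\hat r^2$. Hence $m\le16\lambda\hat r^2/\tau^2$. The final iterate is within $\tau$ of $x$ and is determined by the list of losses. Since $\ln(2nk+1)\le\lambda$, the logarithm of the covering number is at most $16\lambda^2\hat r^2/\tau^2$.

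Write $f=(f_1,\dots,f_n)$. For $x,x'\in\mathcal T$ we have
$$|f_j(x)-f_j(x')|\le d(x,x')\Big(\sqrt{f_j(x)}+\sqrt{f_j(x')}\Big),$$
so $\|f(x)-f(x')\|_2\le2\hat\sigma\,d(x,x')$. Therefore $f(\mathcal T)$ has $\ln\mathcal N(t)\le C(\lambda\hat r\hat\sigma/t)^2$. Its radius is at most $\hat r\hat\sigma$. Dudley's inequality with $s_0=\hat r\hat\sigma/\sqrt n$ gives
$$\mathbb E_\epsilon\sup_{x\in\mathcal T}\Big|\sum_j\epsilon_jf_j(x)\Big|\le C\lambda^2\hat r\hat\sigma .$$

Let $D$ be the quantity to be bounded, so that $\mathbb E\hat\sigma^2\le\sigma^2+D$. Symmetrization and Cauchy–Schwarz give $D\le\Lambda r\sqrt{\sigma^2+D}$, which implies the claim. ∎

Define the norm $\rho(E)=\max_i(\sum_j|E|_{ij}^2)^{1/2}$. Every row of $E$ has dual norm at most $\rho(E)$. In the next two lemmas, $\theta,\beta,\gamma\in(0,1]$, $q\ge C\Lambda^2/(\beta\gamma)^2$ for a large enough $C$, and $\pi=\min\{1,q\theta\}$.

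**Lemma 3 (Sampling).** *Let $E$ have $n$ block rows, at most $2n$ block columns, and $\rho(E)^2\le5\theta$. Let $R$ contain each block row independently with probability $\pi$. With probability at least $1-\beta$, for all $y$,*
$$\|E^Ry\|_*^2\le2\|Ey\|_*^2+\gamma^2\|y\|^2\qquad\text{and}\qquad\|Ey\|_*^2\le2\|E^Ry\|_*^2+\gamma^2\|y\|^2 .$$

*Proof.* The case $\pi=1$ is trivial. Otherwise, apply Lemma 2 to the rows of $E^R$, with
$$\mathcal T=\{y:\|Ey\|_*^2+\gamma^2\|y\|^2\le\gamma^2\}.$$
Here $\sigma\le\gamma$ and $r^2\le5\theta/\pi=5/q$, so the expected deviation is at most $\beta\gamma^2/2$. By Markov's inequality and homogeneity, with probability at least $1-\beta$ every $y$ satisfies
$$\big|\|E^Ry\|_*^2-\|Ey\|_*^2\big|\le\tfrac12\big(\|Ey\|_*^2+\gamma^2\|y\|^2\big).$$
Both claims follow. ∎

Define one more norm, $\Phi(X)=\|X\|+\gamma\rho(X)/\sqrt\theta$.

**Lemma 4 (Probing).** *Let $M$ have at most $4q$ blocks in each block row and at most $2/\theta$ in each block column. If $s\ge q$, then for every fixed $X$, the error $Z=M\circ(\mathrm{Probe}(X)-X)$ satisfies*
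$$\mathbb E\,\Phi(Z)^2\le C\,\frac{\lambda q}{s}\,\Phi(X)^2 .$$

*Proof.* We first decouple. Let $G'_b$ be independent copies of the $G_b$. Then $G_bG_b^\top-sI$ is the conditional expectation of $G_bG_b^\top-G'_bG_b'^\top$ given $G_b$. Rotating the pair $(G_b,G_b')$ by $45^\circ$ shows that this difference has the law of $G_bG_b'^\top+G'_bG_b^\top$. By Jensen's inequality, $\mathbb E\Phi(Z)^2\le4\mathbb E\Phi(Z')^2$, where $Z'$ is defined like $M\circ\mathrm{Probe}(X)$ with $G_bG_b'^\top$ in place of $G_bG_b^\top$.

Let $P_j$ set to zero the block rows $i$ with $(i,j)\notin M$, and let $g_{jb}$ be row $j$ of $G_b'$. Column $(j,b)$ of $Z'$ is
$$\nu_{jb}=P_jX_bG_bg_{jb}/s .$$
Write $\rho=\rho(X)$. Each entry of $Z'$ is zero or equals $\langle G_b^\top v,g_{jb}\rangle/s$ for a row $v$ of $X_b$, and $\|v\|_2\le\rho$. Apply Gaussian concentration first in $G'$ and then in $G$, using $s\ge\lambda$. The largest squared entry of $Z'$ has expectation at most $C\lambda\rho^2/s$. Counting the blocks in a row and in a column of $M$ gives
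$$\mathbb E\rho(Z')^2\le\frac{C\lambda q\rho^2}s,\qquad\mathbb E\max_{j,b}\|\nu_{jb}\|_*^2\le\frac{C\lambda\rho^2}{\theta s}.\tag{3}$$

Next, put
$$\mu=\max_{j,b}\sup_{\|x\|\le1}\|G_b^\top X_b^\top P_jx\|_2 .$$
The set $\{X_b^\top P_jx:\|x\|\le1\}$ has Euclidean radius at most $\|X\|$. Its Gaussian width is $\mathbb E\|P_jX_bg\|_*\le C\rho\sqrt{\lambda/\theta}$, because $P_j$ keeps at most $2/\theta$ blocks. Chevet's inequality and Gaussian concentration give
$$\mathbb E\mu^2\le C\big(s\|X\|^2+\lambda\rho^2/\theta\big).$$

Now condition on the $G_b$. The families $(\nu_{jb})_b$ are independent over $j$, and $\langle\nu_{jb},x\rangle$ is a centered Gaussian with standard deviation at most $\mu\|P_jx\|/s$. Also $\sum_j\|P_jx\|^2\le4q\|x\|^2$. So Lemma 2 applies on the unit ball with $\sigma^2\le C\lambda q\mu^2/s^2$. Since $\|Z'\|^2=\sup_{\|x\|\le1}\sum_j\max_b\langle\nu_{jb},x\rangle^2$, it bounds the conditional expectation of $\|Z'\|^2$ by $2\sigma^2+2\Lambda^2r^2$. Averaging over the $G_b$ and using (3),
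$$\mathbb E\|Z'\|^2\le C\frac{\lambda q}{s}\Big(\|X\|^2+\frac{\lambda\rho^2}{\theta s}+\frac{\Lambda^2\rho^2}{\theta q}\Big).$$
Both $\lambda/s$ and $\Lambda^2/q$ are at most $\gamma^2$. Together with the first bound in (3), this proves the lemma. ∎

## C Analysis of the Learning Algorithm

**Proof of Theorem 2.** If $\delta<n^{-1/2}$, query all $nk\le k/\delta^2$ columns. Otherwise set
$$L=\Big\lceil\log_2\frac{2n}\delta\Big\rceil,\quad J=\Big\lceil\log_2\frac{8n}{\delta^2}\Big\rceil,\quad\gamma=\frac\delta{32L},\quad\alpha=\frac\gamma{18\delta},\quad\beta=\frac1{20L(J+5)},$$
$$q=\Big\lceil\frac{C\Lambda^2}{\beta^2\gamma^2}\Big\rceil,\qquad s=\Big\lceil\frac{C\lambda q}{\alpha^2\beta}\Big\rceil .$$
Then $L,J=O(\lambda)$, and Algorithm 2 makes $2L(J+1)ks=O(k\lambda^{17}/\delta^2)$ queries. By Lemma 4 and Markov's inequality, each use of Probe below satisfies $\Phi(Z)\le\alpha\Phi(X)$ with conditional probability at least $1-\beta$.

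The blocks with $V_{ij}\le2^{-L}$ are never estimated. By (1), together they have norm at most $\delta/2$. We show by induction that each level is estimated with error at most $16\gamma$. The total error is then at most $\delta/2+16L\gamma=\delta$.

Fix a level $\theta$ and condition on the earlier levels. Let $F$ be the part of $B$ at level $\theta$, and let $E$ be the part of $H$ on the blocks with $V_{ij}\le\theta/2$. By induction $\|E\|\le\delta$. Moreover $|E|_{ij}\le2V_{ij}\le\theta$, so
$$\rho(E)^2,\ \rho(E^\top)^2\le2\theta,\qquad\rho(F)^2,\ \rho(F^\top)^2\le\theta .$$

*Step 1: the sample.* We claim that with probability at least $1-\beta$, every block row of $M$ has at most $4\pi/\theta\le4q$ blocks and $\rho(E_S)^2\le4\theta$. Both statements are immediate if $\pi=1$. Otherwise, fix a block row $i$. Its number of blocks in $M$ and the quantity $\frac q\theta\sum_j|E_S|_{ij}^2$ are sums of independent variables in $[0,1]$ with mean at most $2q$. Each exceeds $4q$ with probability at most $e^{-2q/3}$, and a union bound proves the claim.

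Every block column of $M$ has at most $2/\theta$ blocks, so Lemma 4 applies to $M$ and $M'$. Lemma 3 for $E^\top$ gives $\|E_S\|\le2\delta$. Hence $\Phi(E_S)\le2\delta+2\gamma\le4\delta$.

*Step 2: reading the sampled columns.* Let $X^0=H_S,X^1,\dots,X^J$ be the successive values of $X$. Each agrees with $E_S$ outside $M$, and $E_S$ vanishes on $M$. So
$$X^{t+1}=E_S-M\circ\big(\mathrm{Probe}(X^t)-X^t\big),\qquad\Phi(X^{t+1})\le4\delta+\alpha\Phi(X^t).$$
Since $|H|_{ij}\le2V_{ij}$ and $\pi\ge\theta>\delta/(2n)$, we have $\Phi(X^0)\le4/\theta\le8n/\delta$. As $\alpha\le1/2$, it follows that $\Phi(X^J)\le9\delta$.

We have $M'\circ H_S=F_S$. So the matrix being approximated in Step 4 of the algorithm equals
$$F_S+M'\circ\big(\mathrm{Probe}(X^J)-X^J\big),$$
which is within $9\alpha\delta=\gamma/2$ of $F_S$. Since $F_S$ is itself a candidate for $\hat C$,
$$\|\hat C-F_S\|\le\gamma,\qquad\rho(\hat C)^2\le\frac{4\pi}\theta\cdot\frac{\theta^2}\pi=4\theta .$$
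The same argument for rows gives $\|\hat D-F^R\|\le\gamma$.

*Step 3: the sampled columns suffice.* Lemma 3 for $F^\top$ gives, for all $x$,
$$\|F^\top x\|_*\le2\|(F_S)^\top x\|_*+\gamma\|x\|\le2\|\hat C^\top x\|_*+3\gamma\|x\| .$$
The left side is the support function of $\{Fy:\|y\|\le1\}$. The right side is the support function of $\{\hat Cc+e:\|c\|\le2,\ \|e\|_*\le3\gamma\}$. Both sets are convex and compact, so the first lies in the second. Thus
$$\text{for every }\|y\|\le1\text{ there is }\|c\|\le2\text{ with }\|Fy-\hat Cc\|_*\le3\gamma.\tag{4}$$

*Step 4: the sampled rows determine the level.* The matrix $[F,\,-\hat C]$ has $\rho^2\le5\theta$ and is independent of $R$, so Lemma 3 applies to it. Its second inequality, together with $\|\hat D-F^R\|\le\gamma$, shows that $F$ satisfies (2). Hence an estimate $\hat F$ exists.

Take $\|y\|\le1$ and $c$ as in (4), so that $\|y\|^2+\|c\|^2\le5$. The first inequality of Lemma 3 gives $\|F^Ry-\hat C^Rc\|_*^2\le23\gamma^2$. Hence $\|\hat Dy-\hat C^Rc\|_*\le6\gamma$. Now (2) gives
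$$\|\hat Fy-\hat Cc\|_*^2\le144\gamma^2+25\gamma^2=(13\gamma)^2 .$$
Combining this with (4) yields $\|F-\hat F\|\le16\gamma$.

Each level uses at most $2(J+5)$ events, each of which fails with probability at most $\beta$. The total failure probability is at most $1/10$. ∎

## D Lower Bounds

Theorems 3 and 4 use games of one form. The actions are $a,b\in\{\pm1\}$. Player 1's loss at types $(i,j)$ is $b(a\,g_{ij}-h_j)$, where $|g_{ij}|+|h_j|\le1$. The prior $p$ and the vector $h$ are given to the algorithm.

Put $\xi_i=x_{i,+}-x_{i,-}$ and $\zeta_j=y_{j,+}-y_{j,-}$, so that strategies correspond to points of the cubes. The expected loss is
$$\zeta^\top(K\xi-\kappa),\qquad K_{ji}=p_{ij}g_{ij},\qquad\kappa_j=h_j\sum_ip_{ij}.$$
The answer to any query is determined by $K\xi$ and $K^\top\zeta$. If $K\xi^*=\kappa$ for some $\xi^*$ in the cube, then every pair of strategies satisfies
$$\text{Nash gap}\ \ge\ \|K\xi-\kappa\|_1.\tag{5}$$

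In the randomized bounds, we draw a random game whose payoffs lie in $[-1,1]$ with high probability, and we extend the algorithm arbitrarily to the other draws. It suffices to show that, with probability at least $3/4$, the game is valid and the gap is large. Averaging then yields a fixed hard game.

**Proof of Theorem 3.** Let $L=T+1$. Each player's types form $L$ clusters of size $s=2L$. Chance picks uniformly one of the $2L-1$ cluster pairs $(l,l)$ and $(l-1,l)$, and then a uniform type from each of the two clusters.

For vectors $u_l,v_l\in[-1,1]^s$, set $g_{ij}=\frac12u_l[i]v_l[j]$ on the pair $(l,l)$ and $g_{ij}=-\frac12u_{l-1}[i]v_l[j]$ on the pair $(l-1,l)$. Let $v_1=\mathbf 1$. Let $h_j=\frac14$ on Player 2's first cluster and $h_j=0$ elsewhere. Write $\xi_l$ and $\zeta_l$ for the restrictions to cluster $l$. With $\alpha_l=\langle u_l,\xi_l\rangle/s$ and $\alpha_0=\frac12$, the part of $K\xi-\kappa$ on cluster $l$ is
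$$\frac{(\alpha_l-\alpha_{l-1})\,v_l}{2(2L-1)s}.$$

Every subspace of $\mathbb R^s$ of codimension at most $L$ contains a vector in $[-1,1]^s$ with $\ell_1$ norm at least $s/2$. Indeed, a vertex of its intersection with the cube has at least $s-L$ coordinates equal to $\pm1$. We choose all vectors in this way.

When query $t$ is made, choose $u_t$ orthogonal to the parts $\xi_t$ of the first $t$ queries. Choose $v_{t+1}$ orthogonal to the parts $\zeta_{t+1}$ of the same queries. At the end, choose $u_L$ orthogonal to the parts $\xi_L$ of all queries and of the output.

Query $t$ then has $\langle u_l,\xi_l\rangle=0$ for all $l\ge t$, and $\langle v_l,\zeta_l\rangle=0$ for all $l>t$. So its answer involves only vectors already chosen, and it is consistent with the final game.

Since $\|u_l\|_1\ge s/2$, some $\xi^*$ in the cube has $\alpha_l=\frac12$ for all $l$. Thus (5) applies. The output has $\alpha_L=0$, so its gap is at least
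$$\sum_{l=1}^L\frac{|\alpha_l-\alpha_{l-1}|}{4(2L-1)}\ge\frac1{8(2L-1)}=\frac1{16T+8}.\qquad∎$$

**Proof of Theorem 4.** In this proof $n=\max\{4T+2,n_0\}$ for a large absolute constant $n_0$. We use two published results.

- (Kashin 1977.) There is an absolute $c_0\in(0,1]$ such that for every $n$, some $2n\times n$ matrix $Q$ with orthonormal columns satisfies $\|Qv\|_1\ge c_0\sqrt n\|v\|_2$ for all $v$. By duality, $Q^\top[-1,1]^{2n}$ contains the Euclidean ball of radius $c_0\sqrt n$.
- (Edelman 1988.) For an $n\times n$ standard Gaussian matrix $G$ and every $t>0$, $\Pr(\sqrt n\,\sigma_{\min}(G)\le t)\to1-e^{-t-t^2/2}$ as $n\to\infty$.

Let $G$ be such a matrix. Let $f\sim\mathcal N(0,c_1^2I_n)$ be independent of $G$, with $c_1=c_0/20$. Give each player $2n$ independent uniform types, and set
$$g_{ij}=\frac{(QGQ^\top)_{ji}}{4\sqrt{\ln n}},\qquad h_j=\frac{(Qf)_j}{8n\sqrt{\ln n}}.$$
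The entries of $QGQ^\top$ are centered Gaussians with variance at most $1$, so the game is valid with probability $1-o(1)$. We have
$$K\xi-\kappa=\frac{Q(GQ^\top\xi-f)}{16n^2\sqrt{\ln n}}.$$

By rotation invariance, $\|G^{-1}f\|_2$ is distributed as $\|f\|_2/|\mathcal N(0,1)|$. So $\|G^{-1}f\|_2\le c_0\sqrt n$ with probability at least $0.92-o(1)$, and in that case (5) applies.

Let $w=Q^\top\xi$ for the output $\xi$, so that $\|w\|_2\le\sqrt{2n}$. Put $t=c_1/200$ and define the events
$$\mathcal S=\{\|Gw-f\|_2\le t\},\qquad\mathcal E=\{\sigma_{\min}(G)\le t/\sqrt n\}.$$
Outside $\mathcal S$, the bound (5) is at least $c_0t/(16n^{3/2}\sqrt{\ln n})$. So it suffices to prove $\Pr(\mathcal S)\le0.06$.

Each query can be answered with one product by $G$ and one by $G^\top$. We give the algorithm $f$ and $Gw$. Whenever it learns a product $Gv$, we also give it $G^\top Gv$. Let $\mathcal V$ and $\mathcal U$ be the spans of the vectors multiplied by $G$ and by $G^\top$. Then $G\mathcal V\subseteq\mathcal U$ and $\dim\mathcal U\le2T+1\le n/2$. The event $\mathcal S$ is determined by the transcript, in which we include $f$ and the algorithm's coins.

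Given the transcript, the block $P_{\mathcal U^\perp}GP_{\mathcal V^\perp}$ is standard Gaussian. This follows by induction, since each new product reveals at most one row or column of that block in a basis determined by the past.

The subspace $\mathcal Z=\{z:P_{\mathcal U}Gz=0\}$ is determined by the transcript. Since $G$ is invertible almost surely, $\mathcal Z$ has dimension $n'=n-\dim\mathcal U\ge n/2$ and meets $\mathcal V$ only at $0$. For $z\in\mathcal Z$,
$$Gz=P_{\mathcal U^\perp}GP_{\mathcal V^\perp}z,\qquad\|z\|_2\ge\|P_{\mathcal V^\perp}z\|_2 .$$
Hence $\sigma_{\min}(G)$ is at most the least singular value of the Gaussian block restricted to $P_{\mathcal V^\perp}\mathcal Z$. That restriction is an $n'\times n'$ standard Gaussian matrix. For large $n_0$, Edelman's theorem therefore gives
$$\Pr(\mathcal E\mid\text{transcript})\ge t/2,\qquad\Pr(\mathcal E)\le2t .$$

Let $u$ be a unit left singular vector of $G$ for $\sigma_{\min}(G)$. On $\mathcal S\cap\mathcal E$,
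$$|\langle u,f\rangle|\le t+\sigma_{\min}(G)\|w\|_2\le3t .$$
Given $G$, this inequality has probability at most $3t/c_1$. Therefore
$$\frac t2\Pr(\mathcal S)\le\Pr(\mathcal S\cap\mathcal E)\le2t\cdot\frac{3t}{c_1},$$
and $\Pr(\mathcal S)\le12t/c_1=0.06$. ∎

**Proof of Theorem 5.** We may assume that $T$ is even. Let $L=T/2+1$, $s=\lceil CT^2\ln T\rceil$ and $m=128000\,T^4s^2$. Each player has $L$ types and $k=ms$ actions, divided into $m$ fixed groups of size $s$.

Order the types as Player 2's first, Player 1's first, Player 2's second, and so on. Number them $0,\dots,T+1$. Type $l$ has an independent, uniformly random group of actions with indicator vector $z_l$. Chance picks a uniform *link* $l\in\{1,\dots,T+1\}$ and deals the types $l-1$ and $l$.

On link $l$, index the rows by the actions of type $l-1$ and the columns by those of type $l$. Player 1's loss matrix is
$$\Gamma_l+(-1)^lz_{l-1}z_l^\top,$$
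where the $\Gamma_l$ are independent standard Gaussian matrices. On link $1$ we add $z_0\mathbf 1^\top$, and we tell the algorithm $z_0$. Finally, all payoffs are divided by $C'\sqrt{\ln T}$.

For suitable constants $C$ and $C'$, two things hold with probability at least $0.98$. The game is valid. And every average of a row or column of a matrix $\Gamma_l$ over one group is at most $1/(8(T+1))$ in absolute value.

*The gap.* Consider the total loss over all links before normalization. Let $\mu_i$ be the probability that Player 1's $i$-th type plays in its hidden group, and put $\mu_0=1$. Let $\nu_i$ be the corresponding probability for Player 2. The non-Gaussian terms sum to
$$\sum_{i=1}^L\nu_i(\mu_{i-1}-\mu_i).$$
If either player is uniform on its hidden groups, the Gaussian terms contribute at most $1/8$ in absolute value. By playing this way, Player 2 gains at least $1-\mu_L-1/8$, and Player 1 loses at most $1/8$. So if the output has $\mu_L\le1/2$, its gap is at least
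$$\frac1{4(T+1)C'\sqrt{\ln T}}.$$

*Hiding the last group.* We let each query reveal the left and right products with every link's matrix separately. Let $\mathsf H_l$ be the experiment in which the rank-one terms $z_{l'-1}z_{l'}^\top$ are kept only on the links $l'\le l$. Thus $\mathsf H_{T+1}$ is the real game. Let $e_l$ be the total variation distance between $\mathsf H_{l-1}$ and $\mathsf H_l$, for the joint law of all the $z$'s, the coins, and the first $l-1$ answers. Then $e_1=0$.

To bound $e_{l+1}$, put $\tau=1/(1600T^2s)$. Let $P$ and $P'$ be the projections onto the spans of the vectors applied so far to link $l+1$, on its row and column sides. During the first $l$ queries, stop before answering any query that would make $\|Pz_l\|_2^2$ or $\|P'z_{l+1}\|_2^2$ exceed $\tau$.

Under $\mathsf H_{l-1}$, the queries are independent of $z_l$ and $z_{l+1}$. Each of the two squared norms then has mean at most $sT/m$, so we stop with probability at most $2sT/(m\tau)$. Stopping is determined by the $z$'s, the coins, and the first $l-1$ answers. Under $\mathsf H_l$, it therefore has probability at most $e_l+2sT/(m\tau)$.

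Now condition on the $z$'s, the coins, and the other links. The stopped versions of $\mathsf H_l$ and $\mathsf H_{l+1}$ make adaptive linear measurements of a standard Gaussian matrix, without and with the shift $\pm z_lz_{l+1}^\top$. Orthonormalize the measurements and apply the chain rule. The Kullback–Leibler divergence is half the expected squared norm of the projection of the shift onto their span. This is at most
$$\tfrac s2\,\mathbb E\big(\|Pz_l\|_2^2+\|P'z_{l+1}\|_2^2\big)\le s\tau .$$
By Pinsker's inequality,
$$e_{l+1}\le e_l+\frac{2sT}{m\tau}+\sqrt{s\tau}\le e_l+\frac1{20T}.$$
Hence $e_{T+1}\le1/20$.

Under $\mathsf H_T$, the output is independent of $z_{T+1}$, so $\mu_L>1/2$ has probability at most $1/m$. In the real game, the game is therefore valid and the gap is large with probability at least $0.98-1/20-1/m\ge3/4$. ∎
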